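\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\title[Zero sets of semi-invariants: a short proof]%
{A short proof that zero sets of semi-invariants over tame canonical
algebras are complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}

\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
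\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newtheorem*{obs}{Observation}
\newtheorem*{coro}{Corollary}
\newtheorem*{lemm}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{maintheo}{Main Theorem}

\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
Bobi\'nski proved that over a tame canonical algebra the non-constant
semi-invariants cut out a complete intersection in the module variety
of every sufficiently large regular dimension vector. We give a short
proof of this theorem, with the same explicit bounds. It rests on an
elementary lower bound for the dimension of one extension group.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of characteristic $0$,
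and all modules are finite dimensional. The set $\bbN$ of natural
numbers contains $0$. For integers $u$ and $v$, the symbol $[u, v]$
stands for the set of integers $j$ with $u \leq j \leq v$.

\section*{Introduction and the main result}

The modules of dimension vector $\bd$ over an algebra $\Lambda$ form
an affine variety $\mod_\Lambda (\bd)$, and the semi-invariants of
non-zero weight define a closed subset $\calZ (\bd)$ of it
(see~\ref{var} and~\ref{semi}). The codimension of $\calZ (\bd)$
governs the structure of the coordinate ring as a module over the
ring of semi-invariants. For quivers without relations this
codimension was studied by Chang and Weyman~\cite{CW} and by
Riedtmann and Zwara~\cite{RZ1, RZ2, RZ3}; see also~\cite{Lor}.

Now let $\Lambda$ be one of Ringel's canonical algebras, with $n$
arms (see~\ref{can}), and let $\bd$ be the dimension vector of a
regular module. The corresponding semi-invariants were determined by
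Skowro\'nski and Weyman~\cite{SW} and by Domokos and
Lenzing~\cite{DL1, DL2}. The size of $\bd$ is measured by the
multiplicity $p^{\bd}$ of the vector $\bh = (1, \ldots, 1)$ in its
canonical decomposition (see~\ref{dec}). Bobi\'nski treated the sets
$\calZ (\bd)$ first for $\bd = p \bh$ in~\cite{Bhom}, and then
obtained the following result in~\cite{B}.

\begin{maintheo}
Let $\Lambda$ be a tame canonical algebra with $n$ arms. Put $N = n$
if $\Lambda$ is domestic and $N = n + 1$ otherwise. If $\bd$ is the
dimension vector of a regular module and $p^{\bd} \geq N$, then
$\calZ (\bd)$ is a complete intersection.
\end{maintheo}

As in~\cite{B}, the conclusion means that the relations of $\Lambda$
and the generators of the ring of semi-invariants give exactly as many
equations for $\calZ (\bd)$ as its codimension in the ambient affine
space. It is not asserted that they generate a radical ideal.

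The proof in~\cite{B}, the only earlier one known to us, divides
$\calZ (\bd)$ into strata according to direct sum decompositions. The
difficulty comes from the summand $X$ of a module $M$ that lies in the
exceptional tubes. In~\cite[3.1--3.4]{B} the strata are modified step
by step, with a case analysis and a separate treatment of ``critical
pairs'', until $X$ can be viewed as a representation of a union of
quivers of type $\bbA$. The admissible intervals, which index
semi-invariants, are then split into three classes. One of these is
counted by means of theorems of Chang--Weyman~\cite{CW} and
Abeasis~\cite{Ab}.

We estimate every stratum directly. The summand $X$ contributes
$\dim_k \Ext_\Lambda^1 (M, X)$ to its codimension, and we show that
this number is at least the number of admissible intervals whose
semi-invariants vanish because of $X$. This is
Lemma~\ref{key}~(2), the new ingredient of the paper, and its proof
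takes one paragraph. It replaces all the reduction steps, two of the
three counts, and the results for type $\bbA$.

The remaining ideas are not new. The stratification,
Observation~\ref{adm} and Lemma~\ref{key}~(1) are variants of
statements in~\cite[2.5, 2.3, 3.5]{B}. The estimates for the quadratic
form come from~\cite[1.6, 1.7]{Bhom}, and for $\bd = p \bh$ a count of
summands of $X$ by their regular tops appears in~\cite[3.8]{Bhom}. We
prove everything that we need from these two papers. Apart from
standard facts we quote only two results, both also used in~\cite{B}:
the geometry of $\mod_\Lambda (\bd)$ (Proposition~\ref{var}) and the
number of generating semi-invariants (Proposition~\ref{semi}).

Section~\ref{sect_can} fixes notation for canonical algebras.
Section~\ref{sect_var} deals with module varieties and semi-invariants
and bounds the dimensions of the strata. Main Theorem is proved in
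Section~\ref{sect_proof}, and Section~\ref{sect_free} records its
known consequence for coordinate rings.

\section{Preliminaries on canonical algebras} \label{sect_can}

This section collects the properties of the Euler form and of regular
modules on which the proof depends.

\subsection{} \label{can}
Fix $n \geq 3$ and integers $m_1, \ldots, m_n \geq 2$. The quiver
$\Delta$ consists of $n$ arms
\[
0 = (i, 0) \xleftarrow{\alpha_{i, 1}} (i, 1)
\xleftarrow{\alpha_{i, 2}} \cdots \xleftarrow{\alpha_{i, m_i}}
(i, m_i) = \infty, \qquad i \in [1, n],
\]
which share only the vertices $0$ and $\infty$. Its vertex set is
denoted by $\Delta_0$. Given distinct non-zero scalars $\lambda_3,
\ldots, \lambda_n$, the canonical algebra $\Lambda$ is the quotient of
$k \Delta$ by the relations
\[
\alpha_{i, 1} \cdots \alpha_{i, m_i} = \alpha_{1, 1} \cdots
\alpha_{1, m_1} + \lambda_i \alpha_{2, 1} \cdots \alpha_{2, m_2},
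\qquad i \in [3, n].
\]
Put $\delta = \frac{1}{2} (n - 2 - \sum_i \frac{1}{m_i})$. Tameness of
$\Lambda$ is equivalent to $\delta \leq 0$, and the domestic case is
$\delta < 0$.

We write $[M, M']$ and $[M, M']^l$ for the dimensions of
$\Hom_\Lambda (M, M')$ and $\Ext_\Lambda^l (M, M')$. The algebra
$\Lambda$ has global dimension $2$, and the Euler form
\[
\langle \bx, \by \rangle = \sum_{z \in \Delta_0} x_z y_z -
\sum_{i \in [1, n]} \sum_{j \in [1, m_i]} x_{i, j} y_{i, j - 1} +
(n - 2) x_\infty y_0
\]
on $\bbZ^{\Delta_0}$ satisfies, by~\cite[2.2]{Bon},
\[
\langle \bdim M, \bdim M' \rangle = [M, M'] - [M, M']^1 + [M, M']^2.
\]

\subsection{} \label{form}
For $j \in [1, m_i - 1]$ let $\be_{i, j}$ be the basis vector at the
vertex $(i, j)$, and define $\be_{i, 0}$ by $\sum_{j \in [0, m_i - 1]}
\be_{i, j} = \bh$. The second index of $\be_{i, j}$ is read modulo
$m_i$, and $\sum_{i, j}$ means summation over $i \in [1, n]$ and
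$j \in [0, m_i - 1]$. Put $\rk \bx = x_0 - x_\infty$. For $j \in
[0, m_i - 1]$, the definition of the form gives
\begin{gather}
\langle \bx, \be_{i, j} \rangle = x_{i, j} - x_{i, j + 1} =
- \langle \be_{i, j + 1}, \bx \rangle, \qquad
\langle \bx, \bh \rangle = \rk \bx = - \langle \bh, \bx \rangle,
\label{eq_e}
\\
2 \langle \bx, \bx \rangle = \sum_{i, j} \langle \bx, \be_{i, j}
\rangle^2 - (n - 2) (\rk \bx)^2. \label{eq_q}
\end{gather}

\begin{lemm}
We have $\langle \bx, \bx \rangle \geq - \delta (\rk \bx)^2$ for all
$\bx \in \bbZ^{\Delta_0}$. If $\rk \bx = 1$, then
$\langle \bx, \bx \rangle \geq 1$.
\end{lemm}

\begin{proof}
For fixed $i$ the $m_i$ integers $\langle \bx, \be_{i, j} \rangle$ add
up to $\rk \bx$. Hence the sum of their squares is at least
$(\rk \bx)^2 / m_i$, and it is at least $1$ if $\rk \bx = 1$. Now
use~\eqref{eq_q}.
\end{proof}

\subsection{} \label{reg}
Let $\calP$, $\calR$ and $\calQ$ be the additive categories generated
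by the indecomposable modules whose dimension vectors have positive,
zero and negative rank, respectively. A module is regular if it lies
in $\calR$. The following facts can be found in~\cite[3.7]{Rin}.

\begin{enumerate}
\item[(a)]
Modules in $\calP$ and in $\calR$ have projective dimension at most
$1$. Modules in $\calR$ and in $\calQ$ have injective dimension at
most $1$.

\item[(b)]
If $P \in \calP$, $T \in \calR$ and $Q \in \calQ$, then
$[P, T]^1 = 0 = [Q, T]$.

\item[(c)]
The category $\calR$ is closed under kernels, images and cokernels. It
is the coproduct of a $\bbP^1 (k)$-family of uniserial categories,
called tubes, with no non-zero maps between different tubes.

\item[(d)]
There are $n$ exceptional tubes. The $i$-th one has simple objects
$R_{i, j}$, $j \in \bbZ / m_i \bbZ$, with $\bdim R_{i, j} =
\be_{i, j}$. Its indecomposable objects are the modules
$R_i^{[u, v]}$, $u \leq v$, whose regular composition factors, listed
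from the socle to the top, are $R_{i, u}, \ldots, R_{i, v}$. Every
other tube has one simple object, of dimension vector $\bh$.
\end{enumerate}

Let $\calR'$ be the coproduct of the exceptional tubes. Grouping
indecomposable summands, we write any module as
\[
M \simeq P \oplus X \oplus Y,
\]
where $P \in \calP$, $X \in \calR'$, and $Y$ has no non-zero summand
in $\calP$ or in $\calR'$. We call this the \emph{standard
decomposition} of $M$. By (a)--(c), we have $\id Y \leq 1$ and
$[Y, T] = 0$ for all $T \in \calR'$.

\subsection{} \label{dec}
From now on $\bd$ is the dimension vector of a regular module. By~(d)
it has a canonical decomposition
\[
\bd = p \bh + \sum_{i, j} p_{i, j} \be_{i, j},
\]
where $p, p_{i, j} \in \bbN$ and $\min_j p_{i, j} = 0$ for each $i$.
These coefficients are unique, and $p^{\bd} = p$. We read the second
index of $p_{i, j}$ modulo $m_i$. For fixed $i$, the difference
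$d_{i, j} - p_{i, j}$ does not depend on $j \in [0, m_i]$.
So~\eqref{eq_e} yields
\begin{gather}
\langle \bd, \bdim R_i^{[u, v]} \rangle = p_{i, u} - p_{i, v + 1},
\label{eq_dR}
\\
- \langle \bd, \bx \rangle = p \rk \bx + \sum_{i, j} p_{i, j + 1}
\langle \bx, \be_{i, j} \rangle. \label{eq_dx}
\end{gather}

\subsection{} \label{adm}
An \emph{admissible interval} is a pair $I = (i, [u, v])$ with
$i \in [1, n]$, $u < v$, $p_{i, u} = p_{i, v}$, and $p_{i, l} >
p_{i, u}$ whenever $u < l < v$. Intervals that differ by a shift by a
multiple of $m_i$ are identified. Let $\calA$ be the set of admissible
intervals and $\ad (\bd) = \# \calA$. We call $p_{i, u}$ the
\emph{height} of $I$ and put
\[
T_I = R_i^{[u, v - 1]}.
\]
Then $\langle \bd, \bdim T_I \rangle = 0$ by~\eqref{eq_dR}. We say
that $I$ \emph{covers} $(i, j)$ if $u \leq j < v$ after a suitable
shift. Periodicity forces $v - u \leq m_i$. Hence $R_{i, j}$ occurs
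exactly once as a regular composition factor of $T_I$ if $I$ covers
$(i, j)$, and does not occur otherwise.

\begin{obs}
The admissible intervals covering $(i, j)$ have pairwise distinct
heights, all lying in $[0, p_{i, j + 1}]$.
\end{obs}

\begin{proof}
Let $(i, [u, v])$ have height $c$, with $u \leq j < v$. Since
$j + 1 \in [u, v]$, we have $c \leq p_{i, j + 1}$. Among the integers
$l$ with $p_{i, l} \leq c$, the largest one not exceeding $j$ is $u$
and the smallest one exceeding $j$ is $v$. Thus $c$ determines the
interval.
\end{proof}

\section{Preliminaries on module varieties and semi-invariants}
\label{sect_var}

We keep the notation of Section~\ref{sect_can} and assume $p > 0$, so
that all coordinates of $\bd$ are positive.

\subsection{} \label{var}
For $\bx \in \bbN^{\Delta_0}$ let $\bbA (\bx)$ be the affine space of
matrix representations of $\Delta$ of dimension vector $\bx$. The
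relations of $\Lambda$ amount to $(n - 2) x_0 x_\infty$ scalar
equations, whose zero set is $\mod_\Lambda (\bx)$. The group
$\GL (\bx) = \prod_z \GL (x_z)$ acts by base change, and the orbit
$\calO (M)$ of a module $M$ has dimension $\dim \GL (\bx) - [M, M]$.
Put
\[
a (\bx) = \dim \bbA (\bx) - (n - 2) x_0 x_\infty = \dim \GL (\bx) -
\langle \bx, \bx \rangle.
\]
The modules of projective dimension at most $1$ form an open subset of
$\mod_\Lambda (\bx)$, which is empty or has dimension $a (\bx)$
\cite[Proposition~3.1]{BaS}. By duality the same holds for injective
dimension.

The first result we quote is due to Bobi\'nski and
Skowro\'nski~\cite[Theorem~1]{BS}; see also~\cite[3.3]{Breg}.

\begin{prop}
If $\Lambda$ is tame, then $\mod_\Lambda (\bd)$ is an irreducible
complete intersection of dimension $a (\bd)$.
\end{prop}

\subsection{} \label{semi}
A regular function on $\mod_\Lambda (\bd)$ is a semi-invariant of
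weight $\sigma \in \bbZ^{\Delta_0}$ if $\GL (\bd)$ acts on it through
the character $g \mapsto \prod_z (\det g_z)^{\sigma_z}$. The
semi-invariants span a ring $\SI (\Lambda, \bd)$, and $\calZ (\bd)$ is
the set of points at which all semi-invariants of non-zero weight
vanish. It contains the origin, since the origin is a fixed point. Put
\[
s = p + 1 + \ad (\bd) - n.
\]
The second result we quote is the following case of the theorem of
Skowro\'nski and Weyman~\cite[Theorem~1.1]{SW}.

\begin{prop}
If $p \geq n - 1$ and $\mod_\Lambda (\bd)$ is irreducible, then
$\SI (\Lambda, \bd)$ is a polynomial ring in $s$ semi-invariants
$f_1, \ldots, f_s$ of non-zero weight.
\end{prop}

In this situation $\calZ (\bd)$ is the zero set of $f_1, \ldots, f_s$
in $\mod_\Lambda (\bd)$.

\subsection{} \label{zero}
We need only a necessary condition for a module to lie in
$\calZ (\bd)$. It comes from Schofield's determinantal
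construction~\cite{Sch}.

\begin{lemm}
Let $M \in \calZ (\bd)$ have standard decomposition $P \oplus X \oplus
Y$. Then $P \neq 0$, and for every $I \in \calA$ we have
$[P, T_I] \neq 0$ or $[X, T_I] \neq 0$.
\end{lemm}

\begin{proof}
Let $T \neq 0$ be a regular module with $\langle \bd, \bdim T \rangle
= 0$, and choose an injective resolution $0 \to T \to J^0 \to J^1 \to
0$. For $L \in \mod_\Lambda (\bd)$ the induced map $\Hom_\Lambda (L,
J^0) \to \Hom_\Lambda (L, J^1)$ is given by a square matrix and has
kernel $\Hom_\Lambda (L, T)$. Its determinant, as a function of $L$,
is a semi-invariant. Up to sign its weight is $\langle -, \bdim T
\rangle$, which is non-zero. So it vanishes at $M$, and
$[M, T] \neq 0$.

Taking $T = T_I$ proves the second claim, as $[Y, T_I] = 0$. If
$P = 0$, then $M$ is regular, because $\rk \bd = 0$. In that case a
regular module $T$ of dimension vector $\bh$, taken from a tube that
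contains no summand of $M$, satisfies $\langle \bd, \bdim T \rangle =
0 = [M, T]$. This is a contradiction.
\end{proof}

\subsection{} \label{strata}
Let $M \in \mod_\Lambda (\bd)$ have standard decomposition $P \oplus X
\oplus Y$, and denote the dimension vectors of the three summands by
$\bd'$, $\bx$ and $\bd''$. Consider the open sets
\begin{align*}
\calU & = \{ U \in \mod_\Lambda (\bd') \mid \pd U \leq 1 \},
\\
\calV & = \{ V \in \mod_\Lambda (\bd'') \mid \id V \leq 1 \},
\end{align*}
and let $\calC (M)$ be the image of the morphism
\[
\varphi : \GL (\bd) \times \calU \times \calV \to \mod_\Lambda (\bd),
\qquad (g, U, V) \mapsto g \cdot (U \oplus X \oplus V).
\]
This constructible set contains $M$. It depends only on $\bd'$ and the
isomorphism class of $X$, so by~\ref{reg}~(d) only finitely many such
sets occur. We bound its dimension by the usual count for direct sums
(compare~\cite[Section~1]{CBS}).

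\begin{lemm}
$a (\bd) - \dim \calC (M) \geq \langle \bd', \bd' \rangle -
\langle \bd, \bd' \rangle + [M, X]^1$.
\end{lemm}

\begin{proof}
Let $L = \varphi (g, U, V)$. The fibre $\varphi^{-1} (L)$ contains a
subset that projects onto $\calO (U) \times \calO (V)$, with cosets of
the stabilizer of $L$ as fibres. Therefore
\[
\dim \varphi^{-1} (L) \geq \dim \GL (\bd') + \dim \GL (\bd'') +
[L, L] - [U, U] - [V, V].
\]
Since $\pd U \leq 1$ and $\id V \leq 1$, we have $[U, X]^2 = [U, V]^2
= [X, V]^2 = 0$, and so
\begin{align*}
[L, L] - [U, U] - [V, V] & \geq [X, X] + [U, X] + [U, V] + [X, V]
\\
& \geq [X, X] + \langle \bd', \bx + \bd'' \rangle +
\langle \bx, \bd'' \rangle.
\end{align*}
The domain of $\varphi$ has dimension $\dim \GL (\bd) + a (\bd') +
a (\bd'')$. Subtracting the lower bound for the fibres and using $\bd
= \bd' + \bx + \bd''$, we obtain
\begin{align*}
\dim \calC (M) & \leq \dim \GL (\bd) - \langle \bd', \bd \rangle -
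\langle \bx + \bd'', \bd'' \rangle - [X, X]
\\
& = a (\bd) + \langle \bd - \bd', \bd' \rangle +
\langle \bx + \bd'', \bx \rangle - [X, X].
\end{align*}
Finally, $[Y, X] = 0$, $\id X \leq 1$ and $[P, X]^1 = 0$ give
\[
[X, X] - \langle \bx + \bd'', \bx \rangle = [X \oplus Y, X]^1 =
[M, X]^1. \qedhere
\]
\end{proof}

\section{Proof of the main result} \label{sect_proof}

The assumptions of Section~\ref{sect_var} remain in force. Tameness of
$\Lambda$ is used only in~\ref{main}.

\subsection{} \label{key}
The two alternatives in Lemma~\ref{zero} are counted as follows.

\begin{lemm}
Let $M \in \mod_\Lambda (\bd)$ have standard decomposition $P \oplus X
\oplus Y$, and put $\bd' = \bdim P$. Then
\begin{enumerate}
\item
$\# \{ I \in \calA \mid [P, T_I] \neq 0 \} \leq - \langle \bd, \bd'
\rangle - (p - n) \rk \bd'$,

\item
$\# \{ I \in \calA \mid [X, T_I] \neq 0 \} \leq [M, X]^1$.
\end{enumerate}
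\end{lemm}

We postpone the proof to~\ref{keyproof}. If $M \in \calZ (\bd)$, then
by Lemma~\ref{zero} the two left-hand sides add up to at least
$\ad (\bd)$. Inserting this into Lemma~\ref{strata} gives the next
statement.

\begin{coro}
If $M \in \calZ (\bd)$, then $\rk \bd' \geq 1$ and
\[
a (\bd) - \dim \calC (M) \geq \langle \bd', \bd' \rangle +
(p - n) \rk \bd' + \ad (\bd).
\]
\end{coro}

\subsection{} \label{main}
It remains to compare this bound with $s$.

\begin{proof}[Proof of Main Theorem]
Let $\Lambda$ be tame and $p \geq N$. Take $M \in \calZ (\bd)$ and put
$r = \rk \bd' \geq 1$. By Corollary~\ref{key},
\[
a (\bd) - \dim \calC (M) \geq s - 1 + \langle \bd', \bd' \rangle +
(p - n) (r - 1).
\]
The integers $\langle \bd', \bd' \rangle$ and $(p - n) (r - 1)$ are
non-negative, by Lemma~\ref{form} and $p \geq n$. If $\delta < 0$ or
$r = 1$, then the first one is positive, by the same lemma. Otherwise
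$p \geq n + 1$ and $r \geq 2$, so the second one is positive. In
either case $\dim \calC (M) \leq a (\bd) - s$.

Finitely many of the sets $\calC (M)$ with $M \in \calZ (\bd)$ cover
$\calZ (\bd)$. Hence the codimension of $\calZ (\bd)$ in $\bbA (\bd)$
is at least $(n - 2) d_0 d_\infty + s$. By Propositions~\ref{var}
and~\ref{semi}, the non-empty set $\calZ (\bd)$ is defined in
$\bbA (\bd)$ by exactly this number of equations. By Krull's theorem
all its irreducible components have this codimension, so it is a
complete intersection, of codimension $s$ in $\mod_\Lambda (\bd)$.
\end{proof}

\subsection{} \label{keyproof}
Both parts of Lemma~\ref{key} are deduced from
Observation~\ref{adm}.

\begin{proof}[Proof of Lemma~\ref{key}~(1)]
For regular $T$ we have $[P, T] = \langle \bd', \bdim T \rangle$,
by~\ref{reg}~(a) and~(b). In particular $\langle \bd', \be_{i, j}
\rangle \geq 0$. At most $p_{i, j + 1} + 1$ intervals cover $(i, j)$,
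so
\[
\sum_{I \in \calA} [P, T_I] \leq \sum_{i, j} (p_{i, j + 1} + 1)
\langle \bd', \be_{i, j} \rangle.
\]
By~\eqref{eq_dx} and~\eqref{eq_e}, the right-hand side equals
$- \langle \bd, \bd' \rangle - p \rk \bd' + n \rk \bd'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}~(2)]
Let $W$ be an indecomposable direct summand of $X$, with regular top
$R_{i, j}$, and let $t$ be the number of $I \in \calA$ with
$[W, T_I] \neq 0$. It suffices to show that $[M, W]^1 \geq t$, since
the claim then follows by summing over a decomposition of $X$. We may
assume $t \geq 1$. The image of a non-zero map $W \to T_I$ is a
regular submodule of $T_I$ with regular top $R_{i, j}$. So we can
write $I = (i, [u, v])$ with $u \leq j < v$, and the image is
$R_i^{[u, j]}$. Thus all $t$ intervals cover $(i, j)$, and their
heights are $t$ distinct integers not exceeding $p_{i, j + 1}$. Choose
the interval of smallest height, and let $U = R_i^{[u, j]}$ be the
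corresponding image. By~\eqref{eq_dR},
\[
- \langle \bd, \bdim U \rangle = p_{i, j + 1} - p_{i, u} \geq t - 1.
\]
Moreover $[M, U] \geq 1$, because $U$ is a quotient of the direct
summand $W$ of $M$. Both $U$ and the kernel of $W \to U$ are regular,
so they have injective dimension at most $1$. Consequently $[M, U]^2 =
0$, and the map $\Ext_\Lambda^1 (M, W) \to \Ext_\Lambda^1 (M, U)$ is
surjective. Hence
\[
[M, W]^1 \geq [M, U]^1 = [M, U] - \langle \bd, \bdim U \rangle \geq
1 + (t - 1) = t. \qedhere
\]
\end{proof}

\section{Application to coordinate rings} \label{sect_free}

For completeness we recall the consequence of Main Theorem drawn
in~\cite[Section~4]{B}, with essentially the argument given there.

\begin{coro}
Under the hypotheses of Main Theorem, $k [\mod_\Lambda (\bd)]$ is a
free $\SI (\Lambda, \bd)$-module.
\end{coro}

\begin{proof}
Put $m = m_1 \cdots m_n$. The one-parameter subgroup of $\GL (\bd)$
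that acts at the vertex $(i, j)$ by the scalar $\xi^{- j m / m_i}$
multiplies each arrow of the $i$-th arm by $\xi^{m / m_i}$. It defines
a positive grading of $k [\mod_\Lambda (\bd)]$ in which $f_1, \ldots,
f_s$ are homogeneous. This ring is Cohen--Macaulay by
Proposition~\ref{var}, and the ideal $(f_1, \ldots, f_s)$ has height
$s$. So $f_1, \ldots, f_s$ is a homogeneous regular sequence, and the
ring is free over $k [f_1, \ldots, f_s]$.
\end{proof}

\end{document}
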